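\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
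\newcommand{\ch}{\operatorname{ch}}

\title[Ulrich bundles and the Grothendieck group]{Ulrich bundles and the
Grothendieck group of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ranks and Chern classes of Ulrich sheaves on complete
intersections of arbitrary dimension and multidegree. We prove that every
class in the Grothendieck group having the Hilbert polynomial of an Ulrich
sheaf is represented by an Ulrich sheaf, after adding copies of a fixed one.
On a smooth complete intersection, we deduce that the K-theoretic obstruction
of Dhillon, Ramanathan and Visscher determines the ranks of Ulrich bundles up
to finitely many exceptions, and that every algebraic cycle is, rationally and
modulo powers of the hyperplane class, a Chern class of an Ulrich bundle.
\end{abstract}

\maketitle

\section{Introduction}

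Let $X$ be a closed subscheme of dimension $n\ge1$ of a projective space over
an algebraically closed field $k$. One says that a coherent sheaf $\cE$ on $X$
is Ulrich when
\[
H^*(\cE(-i))=0,\qquad\text{for $1\le i\le n$}.
\]
Eisenbud and Schreyer asked in \cite{ES} whether non-zero Ulrich sheaves
always exist, and in which rank. Existence fails in general, by recent work of
Anghel \cite{Ang}. It holds for complete intersections, by a theorem of
Herzog, Ulrich and Backelin \cite{HUB}, see also \cite{BH}. For these
varieties the problem is therefore to find which ranks and Chern classes
occur. The classical construction says little about this: on a complex
hypersurface of degree $d$, the ranks it produces are powers of $d$.

Precise answers are available in low degree. Casanellas and Hartshorne treated
cubic surfaces in \cite{CH}, and Jung, Lee and Moon found all ranks on smooth
intersections of two quadrics in \cite{JLM}. For cubic fourfolds we refer to
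\cite{FK}. In arbitrary dimension and degree, recent progress concerns
necessary conditions, see \cite{DRV,LT}. To describe them, let $G_0(X)$ be the
Grothendieck group of coherent sheaves on $X$. The class of an Ulrich sheaf
lies in the subgroup
\[
G_0^{\mathrm u}(X)=\{\alpha\in G_0(X)\mid
\chi(\alpha(-i))=0\ \text{for $1\le i\le n$}\}.
\]
When $X$ is a smooth variety, the ranks of the elements of
$G_0^{\mathrm u}(X)$ form a subgroup $o_X\bZ$ of $\bZ$, with $o_X>0$. This
integer was introduced by Dhillon, Ramanathan and Visscher, see
\cite[Theorem 2.4 and (2.2)]{DRV}. They prove that it grows exponentially with
$n$ for complex hypersurfaces of a given degree $d\ge2$. Their results leave
open whether the ranks of Ulrich bundles obey further divisibility conditions
and, more generally, how much of $G_0^{\mathrm u}(X)$ comes from Ulrich
sheaves.

Our first main result settles this for all complete intersections. There is no
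assumption on the singularities of $X$ or on the characteristic of $k$.

\begin{theorem}\label{main}
Let $X\subset\bP^{n+c}$ be a complete intersection of dimension $n\ge1$.
\begin{enumerate}[label=\roman*)]
\item The classes of Ulrich sheaves generate $G_0^{\mathrm u}(X)$.
\item There is a non-zero Ulrich sheaf $\cV$, whose class is an integral
combination of the classes $[\cO_X(i)]$, with the following property. For
every $\alpha\in G_0^{\mathrm u}(X)$ and all $j\gg0$, the class
$\alpha+j[\cV]$ is the class of an Ulrich sheaf.
\end{enumerate}
\end{theorem}

This determines the ranks of Ulrich bundles up to a finite set. Given integers
$D\ge1$ and $q\ge0$, put
\[
\mu(D,q)=\prod_{p\mid D}p^{\lfloor q/(p-1)\rfloor},
\]
where $p$ runs through the prime divisors of $D$.

\begin{theorem}\label{ranks}
Let $X$ be a smooth complete intersection of dimension $n\ge1$ and degree $D$.
Then all sufficiently large multiples of $o_X$ are ranks of Ulrich bundles on
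$X$. If $X$ contains a linear space of dimension $\ell$, with $0\le\ell<n$,
then $o_X$ divides $\mu(D,n-\ell-1)$.

In particular, if no prime $p\le n$ divides $D$, then $X$ carries Ulrich
bundles of every sufficiently large rank.
\end{theorem}

For instance, every smooth surface of odd degree in $\bP^3$ carries Ulrich
bundles of all large ranks. We also find that the divisibility bound of
\cite{DRV} for smooth hypersurfaces is optimal in every dimension and degree,
see Corollary \ref{sharp}.

The second application concerns algebraic cycles. We write $h$ for the
hyperplane class.

\begin{theorem}\label{cycles}
Let $X$ be a smooth complete intersection of dimension $n\ge1$ and let
$\xi\in\mathrm{CH}^p(X)_\bQ$, with $1\le p\le n$. Then there are an Ulrich
bundle $\cE$ on $X$ and an integer $a>0$ such that
\[
\ch(\cE)-a\xi\in\bQ[h]\subset\mathrm{CH}^*(X)_\bQ.
\]
In particular, if $k=\mathbb C$ and $n=2p$, the Hodge conjecture holds for $X$
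if and only if $H^{p,p}(X)\cap H^{2p}(X,\bQ)$ is spanned by $h^p$ and by the
classes $c_p(\cE)$ of Ulrich bundles.
\end{theorem}

These results rest on a procedure that turns an arbitrary ACM sheaf into an
Ulrich sheaf. Here, a sheaf $\cF$ is ACM if $\bigoplus_iH^0(\cF(i))$ is a
finitely generated maximal Cohen-Macaulay module. The procedure also gives the
following statement.

\begin{theorem}\label{embedding-intro}
An ACM sheaf $\cF$ on a complete intersection of positive dimension is a
subsheaf of an Ulrich sheaf if and only if $H^0(\cF(-1))=0$.
\end{theorem}

Let us outline the method. A maximal Cohen-Macaulay module is free over a
Noether normalization, and we remove its generators of top degree by an
extension whose connecting map is bijective. Cancelling cohomology in this way
is the device behind the acyclic extensions of instantons of \cite{Kuz}, which
are combined in \cite{CFG} with a deformation argument to produce Ulrich
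bundles on cubic fourfolds. Our argument needs no unobstructedness. Its main
point is to show that the required extension exists. It does once we allow the
quotient to be enlarged by an Ulrich module, and we prove this by starting
from a cone and adding the monomials of the equations one at a time. The
operation that adds a monomial is the classical one of \cite{Chi,BH,HUB}. The
ranks obtained are very large, and we obtain no new information on the
smallest rank of an Ulrich bundle.

The paper is organized as follows. In \S\ref{section:background} we fix
notation and introduce correspondences between modules of codimension one. In
\S\ref{section:correspondences} we show that complete intersections have
enough correspondences. Theorems \ref{main} and \ref{embedding-intro} are
proved in \S\ref{section:ulrich}. Finally, \S\ref{section:applications}
contains the proofs of Theorems \ref{ranks} and \ref{cycles}, together with an
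application to generalized Clifford algebras.

\section{Background}\label{section:background}

\subsection{Notation and conventions}

Rings are commutative graded $k$-algebras, generated by finitely many elements
of degree one. Modules are finitely generated and graded, and their morphisms
have degree zero. We write $M_i$ for the part of degree $i$ of a module $M$,
and $\fm$ for the irrelevant ideal.

Let $R$ be a ring of dimension $m$. A \emph{normalization} of $R$ is a
polynomial subring $S\subset R$, generated by $m$ linear forms, over which $R$
is finite. An $R$-module is MCM (maximal Cohen-Macaulay) if it is free over
$S$. It is \emph{Ulrich} if moreover it has an $S$-basis in degree zero. The
zero module is allowed. Neither notion depends on $S$. Indeed, $M$ is MCM if
and only if $H^i_\fm(M)=0$ for $i\ne m$, and it is then Ulrich if and only if
$M_{<0}=0$ and $H^m_\fm(M)_{>-m}=0$. Extensions of Ulrich modules are Ulrich,
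and so are kernels of surjections between them.

If $m\ge2$, sheafification identifies Ulrich $R$-modules with Ulrich sheaves
on $\operatorname{Proj}R$, see \cite[Proposition 2.1]{ES}. On a smooth variety
these sheaves are locally free.

\subsection{Steiner modules and correspondences}

Fix $R$ and $S$ as above, with $m\ge1$. We call an $R$-module $Q$ a
\emph{Steiner module} if it has a resolution over $S$ of the form
\begin{equation}\label{steiner}
0\to S(-1)^{\oplus a}\to S^{\oplus b}\to Q\to0.
\end{equation}
It is a torsion $S$-module if and only if $a=b$. We put
\[
\delta(Q)=\Tor_1^S(Q,k)_1\simeq k^a.
\]
A morphism of Steiner modules lifts uniquely to the resolutions. Taking local
cohomology in \eqref{steiner}, we get a functorial isomorphism
\begin{equation}\label{intrinsic}
\delta(Q)\simeq H^{m-1}_\fm(Q)_{1-m}.
\end{equation}

\begin{definition}
Let $B$ and $B'$ be torsion Steiner modules. A \emph{correspondence} from $B$
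to $B'$ is a diagram of $R$-modules
\[
B\xleftarrow{\ \pi\ }Q\xrightarrow{\ \varphi\ }B',
\]
where $\pi$ is surjective and $\ker(\pi)$ is Ulrich. Then $Q$ is a Steiner
module and $\delta(\pi)$ is bijective. We say that the correspondence
\emph{realizes} the linear map
$\delta(\varphi)\delta(\pi)^{-1}:\delta(B)\to\delta(B')$. A linear map
obtained in this way is \emph{realizable}.
\end{definition}

\begin{lemma}\label{calculus}
The following assertions hold for torsion Steiner modules.
\begin{enumerate}[label=\roman*)]
\item Maps induced by morphisms of $R$-modules are realizable, and so are
compositions of realizable maps.
\item The inverse of a bijective realizable map is realizable.
\item Let $F,G,G'$ be Ulrich modules, and let $\gamma:F(-1)\to G$ and
$\gamma':F(-1)\to G'$ be injective morphisms with torsion cokernels $B$ and
$B'$. Then the identity map $\delta(B)=F_0=\delta(B')$ is realizable.
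\end{enumerate}
\end{lemma}

\begin{proof}
For i), a morphism is a correspondence with $Q=B$. Given correspondences
$B\leftarrow Q\to B'$ and $B'\leftarrow Q'\to B''$, the fibre product
$Q\times_{B'}Q'$ surjects onto $B$. The kernel is an extension of two Ulrich
modules, so we get a correspondence, which realizes the composition.

For ii), assume that $\delta(\varphi)$ is bijective and lift $\varphi$ to the
resolutions \eqref{steiner}. The map between the left terms is an isomorphism.
By the snake lemma, $\ker(\varphi)$ and $\coker(\varphi)$ are isomorphic over
$S$ to the kernel and cokernel of a constant matrix, so they are Ulrich. Since
$B'$ is torsion, $\coker(\varphi)=0$. Hence we may exchange the roles of $\pi$
and $\varphi$.

For iii), let $Q$ be the cokernel of $(\gamma,\gamma'):F(-1)\to G\oplus G'$.
The projections of $Q$ onto $B$ and $B'$ have kernels $G'$ and $G$, and both
induce the identity of $F_0$.
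\end{proof}

Assume now that $R$ is Cohen-Macaulay and let $z$ be one of the variables of
$S$. An Ulrich module $N$ over $R/z$ is a torsion Steiner module over $R$, and
we have functorially $\delta(N)=N_0$.

\begin{definition}
We say that $(R,S,z)$ \emph{has enough correspondences} if, for all Ulrich
$R/z$-modules $N$ and $N'$, every linear map $N_0\to N'_0$ is realizable over
$R$.
\end{definition}

It suffices to test this property on a smaller class of modules.

\begin{lemma}\label{test}
Let $\cC$ be a class of Ulrich $R/z$-modules, closed under finite direct sums.
Assume that every Ulrich $R/z$-module is a quotient of a member of $\cC$, and
that every linear map $C_0\to C'_0$ with $C,C'\in\cC$ is realizable. Then
$(R,S,z)$ has enough correspondences.
\end{lemma}

\begin{proof}
Let $\iota:N_0\to N'_0$ be a linear map, with $N\neq0$. Choose surjections
$C\to N$ and $C'\to N'$ with $C,C'\in\cC$, and put $a=\dim N_0$, $b=\dim C_0$.
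Since $C_0^{\oplus a}$ and $N_0^{\oplus b}$ have the same dimension, there is
an isomorphism
\[
\theta:C_0^{\oplus a}\to N_0^{\oplus b}.
\]
It lifts to a linear map $C_0^{\oplus a}\to C_0^{\oplus b}$, so it is
realizable. By Lemma \ref{calculus}, so is $\theta^{-1}$. In the same way,
$\iota\circ\mathrm{pr}_1\circ\theta$ lifts to $C'_0$ and is realizable.
Composing the inclusion of the first summand $N_0\to N_0^{\oplus b}$ with
$\theta^{-1}$, and then with $\iota\circ\mathrm{pr}_1\circ\theta$, we obtain
$\iota$.
\end{proof}

\section{Correspondences on complete intersections}
\label{section:correspondences}

The goal of this section is to show that complete intersections have enough
correspondences. We first deal with iterated cyclic covers. Let
$P=k[v_1,\ldots,v_e]$ and let $f=(f_1,\ldots,f_c)$ be forms in $P$, possibly
zero, of assigned degrees $d_1,\ldots,d_c\ge1$. Put
\[
A_f=P[t_1,\ldots,t_c]/(t_1^{d_1}-f_1,\ldots,t_c^{d_c}-f_c).
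\]
This ring is free over its normalization $P$.

\subsection{Adding a product of linear forms}

We recall the construction of \cite{Chi,BH,HUB} in the form we need. Fix
$d\ge1$ and let $\Lambda=k[\zeta]/(\Phi_d(\zeta))$, where $\Phi_d$ is the
cyclotomic polynomial. Consider the finite-dimensional vector space
\[
W=\bigoplus_{i\in\bZ/d}\Lambda w_i,
\]
placed in degree zero. Let $M$ be a $P$-module, equipped with commuting
$P$-linear operators $t$ and $l=(l_i)_{i\in\bZ/d}$, all of degree one. We
denote by $M^l$ the $P$-module $M\otimes_kW$, equipped with the
$\Lambda$-linear operator
\begin{equation}\label{operator}
t^l(u\otimes w_i)=tu\otimes\zeta^iw_i+l_{i+1}u\otimes w_{i+1}.
\end{equation}
Operators on $M$ act on $M^l$ through the first factor. Those commuting with
$t$ and with all $l_i$ commute with $t^l$. Let $l^-$ be the sequence defined
by $l^-_i=l_{i-1}$.

\begin{lemma}\label{adding}
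We have $(t^l)^d=t^d+l_0\cdots l_{d-1}$. Moreover, the map
\[
\gamma_M:M^{l^-}(-1)\to M^l,\qquad u\otimes w_i\mapsto l_iu\otimes w_i,
\]
intertwines $t^{l^-}$ and $t^l$. The module $M/l_0M$, with the operator $t$,
is a direct summand of $\coker(\gamma_M)$, and hence a quotient of $M^l$.
\end{lemma}

\begin{proof}
Write $t^l=a+b$ according to \eqref{operator}. Then $ab=\zeta ba$. The
Gaussian binomial coefficients $\binom di_\zeta$ with $0<i<d$ are divisible by
$\Phi_d(\zeta)$ in $\bZ[\zeta]$, so $(a+b)^d=a^d+b^d$. This is the first
assertion. Next, both $t^l\gamma_M$ and $\gamma_Mt^{l^-}$ send $u\otimes w_i$
to
\[
l_itu\otimes\zeta^iw_i+l_il_{i+1}u\otimes w_{i+1}.
\]
Finally, $\coker(\gamma_M)=\bigoplus_i(M/l_iM)\otimes\Lambda w_i$, and $b$
vanishes on this module. Hence $t^l$ preserves each summand, and acts as
$t\otimes1$ on the summand of index $0$.
\end{proof}

As a first consequence, we can cover modules of smaller dimension by Ulrich
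modules. Let $v'=(v'_1,\ldots,v'_e)$ be a second set of variables. Replacing
one factor at a time in each monomial of degree $d_j$, we fix expressions
\begin{equation}\label{telescope}
f_j(v)-f_j(v')=\sum_\nu l_{j,\nu,0}\cdots l_{j,\nu,d_j-1}.
\end{equation}
Here $l_{j,\nu,0}$ is a coefficient of $f_j$ times some $v_i-v'_i$, and each
of the other factors is one of the variables $v_i$, $v'_i$. We keep the terms
with zero coefficient, so that the shape of \eqref{telescope} does not depend
on $f$.

\begin{lemma}\label{cover}
Let $P'\subset P$ be generated by some of the variables. Let $N$ be an
$A_f$-module which is free over $P'$, with a finite basis in degree zero. Then
$N$ is a quotient of an Ulrich $A_f$-module.
\end{lemma}

\begin{proof}
The $P$-module $P\otimes_{P'}N$ is free with a basis in degree zero. It
carries the commuting $P$-linear operators $y_i=1\otimes v_i$ and
$t_j=1\otimes t_j$, which satisfy $t_j^{d_j}=f_j(y)$. Substitute $v'=y$ in
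\eqref{telescope}. For each pair $(j,\nu)$ in turn, apply \eqref{operator} to
the current operator $t_j$ and to the sequence $(l_{j,\nu,i})_i$. At each step
all operators still commute, and $t_j^{d_j}$ increases by one term of
\eqref{telescope}.

At the end we have a free $P$-module $M$, with a basis in degree zero, on
which $t_j^{d_j}=f_j(v)$ for all $j$. So $M$ is an Ulrich $A_f$-module. By
Lemma \ref{adding}, it surjects onto the quotient of $P\otimes_{P'}N$ by the
operators $l_{j,\nu,0}$. This in turn surjects onto the quotient by all
$v_i-y_i$, which is $N$.
\end{proof}

\subsection{Cyclic covers}

The next proposition is the core of the paper.

\begin{proposition}\label{cyclic}
Let $e\ge1$ and let $z$ be a variable of $P$. Then $(A_f,P,z)$ has enough
correspondences.
\end{proposition}

\begin{proof}
We use induction on $e$. If $e=1$, an Ulrich $A_f/z$-module is a vector space
placed in degree zero. Every linear map between two of them is a morphism, so
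there is nothing to prove. Let $e\ge2$. We use a second induction, on the
total number of monomials divisible by $z$ that occur in $f_1,\ldots,f_c$.

\medskip

Assume first that there are none. Then $A_f=\bar A[z]$, where $\bar A=A_f/z$
is a ring of the same type with $e-1$ variables $v_i$. Let $x$ be one of them.
Let $N,N'$ be Ulrich $\bar A$-modules and let $\iota:N_0\to N'_0$ be linear.
By induction on $e$, the map $\iota$ is realized over $\bar A$ by a
correspondence
\[
N/xN\leftarrow Q\to N'/xN'.
\]
Tensoring with $k[z]$, we realize $\iota$ over $A_f$ by a correspondence from
$N[z]/x$ to $N'[z]/x$. Now apply Lemma \ref{calculus}, iii) to the two maps
$x,z:N[z](-1)\to N[z]$, and likewise for $N'$. It follows that $\iota$ is
realized by a correspondence from $N[z]/z=N$ to $N'[z]/z=N'$.

\medskip

Assume now that a monomial divisible by $z$ occurs, say in $f_1$. Write
\[
f_1=g_1+l_0\cdots l_{d-1},\qquad d=d_1,
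\]
where $g_1$ is obtained by deleting this monomial, the $l_i$ are non-zero
linear forms in $P$, and $l_0$ is proportional to $z$. Put
$g=(g_1,f_2,\ldots,f_c)$. Then $A_g/z=A_f/z$, and $(A_g,P,z)$ has enough
correspondences by the second induction. Consider the class
\[
\cC=\{M/zM\mid M\text{ is an Ulrich $A_g$-module}\}.
\]
By Lemma \ref{cover}, applied to $g$, every Ulrich $A_f/z$-module is a
quotient of a member of $\cC$. In view of Lemma \ref{test}, it remains to take
Ulrich $A_g$-modules $M,M'$ and a linear map $\iota:M_0\to M'_0$, and to
realize $\iota$ over $A_f$ by a correspondence from $M/zM$ to $M'/zM'$.

We know that $\iota$ is realized over $A_g$. By Lemma \ref{adding}, applied to
$t=t_1$, the assignments $L\mapsto L^l$ and $L\mapsto L^{l^-}$ are functors
from $A_g$-modules to $A_f$-modules. On the underlying $P$-modules both are
given by $-\otimes_kW$, so they preserve Ulrich modules and correspondences.
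Using the second one, we realize $\iota\otimes1_W$ over $A_f$ by a
correspondence from $M^{l^-}/z$ to $(M')^{l^-}/z$.

The maps
\[
z:M^{l^-}(-1)\to M^{l^-},\qquad \gamma_M:M^{l^-}(-1)\to M^l
\]
are injective morphisms of $A_f$-modules with torsion cokernels, and the same
holds for $M'$. By Lemma \ref{calculus}, iii), the map $\iota\otimes1_W$ is
thus realized by a correspondence from $\coker(\gamma_M)$ to
$\coker(\gamma_{M'})$. These modules contain $M/zM$ and $M'/zM'$ as direct
summands, corresponding to the subspaces $M_0\otimes w_0$ and
$M'_0\otimes w_0$. Composing with the inclusion of the first summand and the
projection onto the second, we realize $\iota$.
\end{proof}

\subsection{Complete intersections}\label{subsection:ci}

From now on $f_1,\ldots,f_c$ is a regular sequence. We put
\[
R=P/(f_1,\ldots,f_c),\qquad m=\dim R=e-c,
\]
and choose the variables so that $S=k[v_1,\ldots,v_m]$ is a normalization of
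$R$. If $m\ge1$ we put $z=v_m$. Then $R/z$ is a ring of the same kind, with
normalization $\bar S=k[v_1,\ldots,v_{m-1}]$.

Write $t=(t_1,\ldots,t_c)$. We have $R=A_f/(t)$, so $S[t]$ is a second
normalization of $A_f$. An Ulrich $A_f$-module $M$ is therefore free over
$S[t]$, with a basis in degree zero, and $M/tM$ is an Ulrich $R$-module. In
particular, Lemma \ref{cover} with $P'=N=k$ gives a non-zero Ulrich
$R$-module, which we denote by $V$.

\begin{proposition}\label{enough}
If $m\ge1$, then $(R,S,z)$ has enough correspondences.
\end{proposition}

\begin{proof}
Let $\cC$ be the class of the modules $M/(z,t)M$, where $M$ is an Ulrich
$A_f$-module. Lemma \ref{cover}, with $P'=\bar S$, shows that every Ulrich
$R/z$-module is a quotient of a member of $\cC$.

Consider a correspondence $M/zM\leftarrow Q\to M'/zM'$ over $A_f$, and let $U$
be the kernel of the first map. The three modules are Steiner with respect to
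both $P$ and $S[t]$. By \eqref{intrinsic}, the two versions of $\delta$ are
functorially isomorphic on them. So, by Proposition \ref{cyclic}, every linear
map $\delta(M/zM)\to\delta(M'/zM')$ arises from such a correspondence also
when $\delta$ is computed over $S[t]$.

The sequence $t$ is regular on $M/zM$, on $M'/zM'$ and on $U$, hence on $Q$.
Reducing modulo $t$ thus gives a correspondence over $R$,
\[
M/(z,t)M\leftarrow Q/tQ\to M'/(z,t)M',
\]
whose first map has kernel $U/tU$. It realizes the same linear map, because
$\Tor_1^{S[t]}(L,k)=\Tor_1^S(L/tL,k)$ whenever $t$ is regular on $L$. We
conclude by Lemma \ref{test}.
\end{proof}

\section{From Cohen-Macaulay modules to Ulrich modules}\label{section:ulrich}

We keep the notation of \S\ref{subsection:ci}. For an MCM module $K$ over $R$,
let
\[
\beta_i(K)=\dim(K\otimes_Sk)_i
\]
be the number of elements of degree $i$ in an $S$-basis. We say that $K$ has
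\emph{width at most $s$} if $\beta_i(K)=0$ for $i\notin[0,s]$. Ulrich modules
are those of width at most $0$.

\subsection{Reducing the width}

The next two statements are proved together, by induction on $m$.

\begin{proposition}\label{step}
Let $m\ge1$ and $s\ge1$. Let $K$ be an MCM module of width at most $s$, and
let $B$ be an Ulrich $R/z$-module with $\dim B_0=\beta_s(K)$. Then there are
exact sequences of $R$-modules
\[
0\to K\to K^+\to Q(1-s)\to0,\qquad 0\to U\to Q\to B\to0,
\]
where $U$ is Ulrich and $K^+$ is MCM of width at most $s-1$.
\end{proposition}

\begin{theorem}\label{embedding}
Let $K$ be an MCM module over $R$ with $K_{<0}=0$. Then there is a morphism
from $K$ to an Ulrich module which is injective in degree zero. If $m\ge1$, it
can be chosen injective.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{step} and Theorem \ref{embedding}]
If $m=0$, the theorem holds by taking the projection $K\to K/K_{\ge1}$. Let
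$m\ge1$ and assume the theorem for $R/z$.

\medskip

We first prove the proposition for $R$. Put $\bar K=K/zK$. The $R/z$-module
$\Hom_{\bar S}(\bar K,\bar S)(-s)$ is MCM of width at most $s$. By assumption,
it has a morphism to an Ulrich $R/z$-module which is injective in degree zero.
Dualizing over $\bar S$, we get an Ulrich $R/z$-module $N$ and a morphism
\[
\psi:N(1-s)\to\bar K(1)
\]
which induces a surjection $N_0\to(\bar K\otimes_{\bar S}k)_s$. Consider the
exact sequence
\begin{equation}\label{hyperplane}
0\to K\xrightarrow{\ z\ }K(1)\to\bar K(1)\to0.
\end{equation}
The module $K(1)$ is free over $S$ and has no generator of degree $s$. So the
connecting map
\[
\partial:\Tor_1^S(\bar K(1),k)_s\to(K\otimes_Sk)_s
\]
is bijective. For a free $\bar S$-module $L$, regarded as an $S$-module killed
by $z$, we have functorially $\Tor_1^S(L,k)=(L\otimes_{\bar S}k)(-1)$. Hence
the composition
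\[
\partial\circ\psi_*:\delta(N)=\Tor_1^S(N(1-s),k)_s\to(K\otimes_Sk)_s
\]
is surjective. As $\dim\delta(B)=\beta_s(K)$, there is a linear map
$\iota:\delta(B)\to\delta(N)$ such that $\partial\circ\psi_*\circ\iota$ is
bijective. By Proposition \ref{enough}, it is realized by a correspondence
$B\leftarrow Q\to N$. This provides the second exact sequence of the
statement.

Pulling back \eqref{hyperplane} along $Q(1-s)\to N(1-s)\to\bar K(1)$ defines
the first one. Tensoring it with $k$ over $S$, we get
\[
0\to\Tor_1^S(K^+,k)\to\Tor_1^S(Q(1-s),k)\to K\otimes_Sk\to K^+\otimes_Sk
\to Q(1-s)\otimes_Sk\to0.
\]
The second term is $\delta(Q)$, placed in degree $s$. By construction it maps
isomorphically onto $(K\otimes_Sk)_s$. Therefore $\Tor_1^S(K^+,k)=0$, so $K^+$
is free over $S$. The last term lies in degree $s-1$, so $K^+$ has width at
most $s-1$.

\medskip

We now deduce the theorem for $R$. Let $K$ have width at most $s$, with
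$s\ge1$, and put $b=\dim V_0$. The proposition applies to $K^{\oplus b}$, with
$B=(V/zV)^{\oplus\beta_s(K)}$. Hence $K$ embeds in an MCM module of width at
most $s-1$. After $s$ steps we reach an Ulrich module.
\end{proof}

Theorem \ref{embedding-intro} follows by taking $K=\bigoplus_iH^0(\cF(i))$.
Indeed, $K$ has positive depth, so $H^0(\cF(-1))=0$ implies $K_{<0}=0$. The
converse implication is clear.

\subsection{The Grothendieck group}

In Proposition \ref{step} the module $B$ can be prescribed. This gives control
on the class of $K^+$.

\begin{proposition}\label{difference}
Let $m\ge1$. Let $K,K'$ be MCM modules, zero in negative degrees, with
$\beta_i(K)=\beta_i(K')$ for all $i\ge1$. Then there are Ulrich modules $E,E'$
such that
\[
[K]-[K']=[E]-[E']
\]
in the Grothendieck group of graded $R$-modules.
\end{proposition}

\begin{proof}
Let both modules have width at most $s$. We argue by induction on $s$, the
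case $s=0$ being trivial. Adding the same number of copies of $K$ to both, we
may assume that $\dim V_0$ divides $\beta_s(K)=\beta_s(K')$. Then Proposition
\ref{step} applies to $K$ and $K'$ with the same module $B$, a direct sum of
copies of $V/zV$. The class of $B$ cancels and, with obvious notation, we find
\[
[K]-[K']=[K^+\oplus U'(1-s)]-[(K')^+\oplus U(1-s)].
\]
The two modules on the right have width at most $s-1$. The difference of their
Hilbert series is that of $K$ and $K'$, so they again satisfy the hypothesis.
\end{proof}

To remove the negative term we use a deformation. Let
$X=\operatorname{Proj}R$, with $n=m-1\ge1$, and let $\cV$ be the sheaf
associated with $V$. We use the localization sequence and the homotopy
invariance of $G_0$, see \cite[Chapter II, \S6]{Wei}.

\begin{lemma}\label{complement}
For every Ulrich sheaf $\cE$ on $X$ there is an Ulrich sheaf $\cE'$ such that
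\[
[\cE]+[\cE']=h^0(\cE)\,[\cV]\qquad\text{in }G_0(X).
\]
Moreover, $[\cV]$ is an integral combination of the classes $[\cO_X(i)]$.
\end{lemma}

\begin{proof}
Let $E$ be the Ulrich module of $\cE$, regarded as an $A_f$-module killed by
$t$. Repeat the proof of Lemma \ref{cover} with $P'=S$ and $N=E$, this time
substituting $v'=\lambda y$ in \eqref{telescope}, where $\lambda$ is a
parameter. This is allowed, since $f_j(\lambda y)=\lambda^{d_j}f_j(y)=0$ on
$P\otimes_SE$. After reducing modulo $t$, we get a family of Ulrich
$R$-modules $F^\lambda$ over the affine line. Their Hilbert function is
constant, so the family is flat. By homotopy invariance, the associated
sheaves all have the same class in $G_0(X)$.

For $\lambda=0$ the operators $y_i$ do not appear, and $F^0$ is a direct sum
of $h^0(\cE)$ copies of $V$. For $\lambda=1$, Lemma \ref{cover} gives a
surjection $F^1\to E$. Its kernel is Ulrich and defines $\cE'$.

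For the last assertion, let $T$ be the open set of tuples $f$, of the given
degrees, such that $P/(f)$ is finite over $k[v_1,\ldots,v_m]$. Let
$\cX\subset\bP^{n+c}\times T$ be the universal complete intersection. The
construction of $V$ depends polynomially on the coefficients of $f$, and its
Hilbert function is constant. So $\cV$ extends to a sheaf on $\cX$, flat over
$T$. Now $\cX$ is open in a vector bundle over $\bP^{n+c}$, hence $G_0(\cX)$
is generated by the classes $[\cO_\cX(i)]$. Since $T$ is smooth, derived
restriction to the fibre $X$ defines a homomorphism $G_0(\cX)\to G_0(X)$. It
agrees with ordinary restriction on sheaves flat over $T$, and the assertion
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in G_0^{\mathrm u}(X)$. Lift it to an integral combination
$\tilde\alpha$ of classes of $R$-modules that vanish in negative degrees. The
Hilbert series of $\tilde\alpha$ has the form $g(\tau)/(1-\tau)^{n+1}$, with
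$g\in\bZ[\tau]$. The polynomial $\chi(\alpha(i))$ has degree at most $n$ and
vanishes at $-1,\ldots,-n$, so it equals $\chi(\alpha)\binom{i+n}{n}$.
Therefore
\[
g(\tau)=\chi(\alpha)+(1-\tau)^{n+1}\sum_{i\ge0}a_i\tau^i,
\]
for finitely many integers $a_i$. Subtracting $\sum_ia_i[k(-i)]$ from
$\tilde\alpha$ does not change $\alpha$, and makes $g$ constant.

If a module vanishes in negative degrees, so do the terms of its minimal free
resolution over $R$ and its $m$-th syzygy, and all of these are MCM. Thus
$\tilde\alpha=[K]-[K']$, where $K$ and $K'$ are MCM and vanish in negative
degrees. Since
\[
g(\tau)=\sum_i(\beta_i(K)-\beta_i(K'))\tau^i
\]
is constant, Proposition \ref{difference} applies. We get
$\alpha=[\cE_1]-[\cE_2]$, with $\cE_1$ and $\cE_2$ Ulrich. This proves i).

By Lemma \ref{complement}, there is an Ulrich sheaf $\cE'_2$ such that
\[
\alpha+h^0(\cE_2)[\cV]=[\cE_1\oplus\cE_2'].
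\]
Adding further copies of $\cV$ proves ii).
\end{proof}

\section{Ranks and Chern classes}\label{section:applications}

\subsection{Ranks of Ulrich bundles}

We begin by exhibiting an element of $G_0^{\mathrm u}(X)$. The estimate of
denominators in the next proof also appears in \cite[\S4]{DRV} and
\cite[\S3]{LT}.

\begin{lemma}\label{class}
Let $X$ be a complete intersection of dimension $n\geq1$ and degree $D$,
containing a linear space of dimension $\ell$, with $0\le\ell<n$. Then there
is $\alpha\in G_0^{\mathrm u}(X)$ with $\chi(\alpha)=D\,\mu(D,n-\ell-1)$.
\end{lemma}

\begin{proof}
Put $q=n-\ell-1$ and $r=\mu(D,q)$. We have
$G_0(\bP^{n+c})=\bZ[\eta]/(\eta^{n+c+1})$, where $\eta=1-[\cO(-1)]$, and
$\eta^i$ is the class of a linear space of codimension $i$. It suffices to
show that $rD\eta^c$ is the direct image of a class on $X$. The Koszul complex
gives
\[
[\cO_X]=D\eta^ca(\eta),\qquad
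a(\eta)=\prod_{j=1}^c\frac{1-(1-\eta)^{d_j}}{d_j\eta}
=\prod_{j=1}^c\sum_{i\ge0}\frac{(-1)^i}{i+1}\binom{d_j-1}{i}\eta^i.
\]
If a prime $p$ does not divide $D$, the series $1/a$ has $p$-integral
coefficients. For any $p$, the coefficient of $\eta^i$ in each factor of $a$
has $p$-adic valuation at least $-i/(p-1)$. Among series with constant term
$1$, this property is preserved by products and inverses. So the truncation
$b(\eta)$ of $r/a(\eta)$ in degrees at most $q$ has integer coefficients.

The direct image of $b(\eta)|_X$ is congruent to $rD\eta^c$ modulo
$\eta^{c+q+1}$. The multiples of $\eta^{c+q+1}$ are direct images from the
given linear space, hence from $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranks}]
The ranks of Ulrich bundles form a semigroup of non-negative integers, which
generates the group $o_X\bZ$ by Theorem \ref{main}. Such a semigroup contains
all large multiples of $o_X$. A class $\alpha\in G_0^{\mathrm u}(X)$ has rank
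$\chi(\alpha)/D$, so $o_X$ divides $\mu(D,n-\ell-1)$ by Lemma \ref{class}. We
may always take $\ell=0$, and $\mu(D,n-1)=1$ if all prime divisors of $D$
exceed $n$.
\end{proof}

For a smooth hypersurface of dimension $n$ and degree $d\ge2$ in
characteristic zero, $\mu(d,\lfloor(n-1)/2\rfloor)$ divides $o_X$, by
\cite[Corollary 3.5]{DRV}. Together with Theorem \ref{ranks}, this gives the
following result. It applies for instance to Fermat hypersurfaces.

\begin{corollary}\label{sharp}
In characteristic zero, let $X$ be a smooth hypersurface of dimension $n\ge1$
and degree $d\ge2$, containing a linear space of dimension
$\lfloor n/2\rfloor$. A sufficiently large integer is the rank of an Ulrich
bundle on $X$ if and only if it is divisible by
$\mu(d,\lfloor(n-1)/2\rfloor)$.
\end{corollary}

\begin{example}
Let $X\subset\bP^3$ be a smooth surface of degree $d$. The group $G_0(X)$ is
generated by the structure sheaves of $X$, of curves and of points. Modulo the
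class $\eta^3$ of a point, $[\cO_X]$ maps to $d\eta-\binom d2\eta^2$ and a
curve of degree $a$ maps to $a\eta^2$. So $o_X=1$ if $X$ carries a divisor of
degree $\binom d2$, which always holds for $d$ odd, and $o_X=2$ otherwise.

Thus a general complex surface of degree $17$ carries Ulrich bundles of all
large ranks. It has no Ulrich line bundle, as it is not linear determinantal,
see \cite{Bea}. Hence small ranks must indeed be excluded in Theorem
\ref{ranks}.
\end{example}

\subsection{Generalized Clifford algebras}

Let $f$ be a form of degree $d$ in $n+1\ge2$ variables. A representation of
dimension $\rho$ of the generalized Clifford algebra of $f$ is a
$\rho\times\rho$ matrix $\Theta$ of linear forms such that
$\Theta^d=f\cdot\mathrm{Id}$. Equivalently, it is an Ulrich sheaf $\cE$ on the
hypersurface $t^d=f$, with $h^0(\cE)=\rho$. If $t^d-f$ is irreducible, then
$d$ divides $\rho$, since the characteristic polynomial of $\Theta$ is a power
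of $t^d-f$. We refer to \cite{CKM} for background and for the case of ternary
cubics. Theorem \ref{main} and Lemma \ref{class} require no smoothness, so the
semigroup argument above gives a partial converse.

\begin{corollary}
The generalized Clifford algebra of $f$ has representations of every
sufficiently large dimension divisible by $d\,\mu(d,n-1)$. In particular, for
a ternary form of odd degree $d$, all sufficiently large multiples of $d$
occur.
\end{corollary}

\subsection{Algebraic cycles}

\begin{proof}[Proof of Theorem \ref{cycles}]
Subtracting a rational multiple of $h^p$, we may assume that
$\xi\cdot h^{n-p}$ has degree zero. The Chern character identifies
$G_0(X)_\bQ$ with $\mathrm{CH}^*(X)_\bQ$, see \cite[Example 15.2.16]{Ful}. So
$a\xi=\ch(\alpha)$ for some integer $a>0$ and some $\alpha\in G_0(X)$. The
Todd class of $X$ is a polynomial in $h$, hence Riemann-Roch gives
$\chi(\alpha(i))=0$ for all $i$. In particular $\alpha$ lies in
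$G_0^{\mathrm u}(X)$. By Theorem \ref{main}, for $j\gg0$ there is an Ulrich
bundle $\cE$ with
\[
\ch(\cE)=a\xi+j\ch(\cV),\qquad\ch(\cV)\in\bQ[h].
\]
This is the first assertion. Newton's identities now give
\[
c_p(\cE)\equiv(-1)^{p-1}(p-1)!\,a\,\xi\pmod{\bQ h^p}.
\]
Over $\mathbb C$, it follows that $h^p$ and the classes $c_p(\cE)$ span the
algebraic part of $H^{2p}(X,\bQ)$. By the Lefschetz theorems, the rational
cohomology of $X$ outside the middle degree is spanned by powers of $h$. This
proves the second assertion.
\end{proof}

The Jordan-H\"older factors of an Ulrich bundle are Ulrich, see \cite{CH}. So,
when $X$ is smooth, $G_0^{\mathrm u}(X)$ is already generated by stable Ulrich
bundles. However, the bundles provided by Theorem \ref{main}, ii) are direct
sums.

\begin{question}
Let $X$ be a smooth complete intersection of dimension at least two and degree
at least three, and let $\alpha\in G_0^{\mathrm u}(X)$. Is $\alpha+j[\cV]$ the
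class of a stable Ulrich bundle for all $j\gg0$?
\end{question}

\end{document}
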